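\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\def\R{\mathbb{R}}
\def\V{{\bf V}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}

\begin{document}

\begin{center}
{\LARGE Integrate and Fire Neural Networks,}\\[1ex]
{\LARGE Permanent Stable Chaos and Robust Universality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study finite networks of leaky integrate and fire neurons with instantaneous synapses and a lower bound on the membrane potential. Inhibitory networks are expected to become periodic for typical parameters, their irregular activity (stable chaos) being only a transient. We prove that this expectation is false. Every bounded continuous piecewise affine map with rational coefficients is an exact factor of a return map of an inhibitory network, and it remains so when the existing weights and all the parameters of the neurons are perturbed. This gives open sets of contracting networks whose spike trains are chaotic forever on an open set of states. With probability tending to one, the same phenomenon occurs in a large random inhibitory network. With a single excitatory neuron we obtain open sets of networks with a chaotic physical measure, with infinitely many limit cycles, or with an open set of orbits that have no time averages.
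\end{abstract}

\section{Introduction}

Networks of pulse-coupled oscillators are among the simplest models of neurons that communicate by spikes. In the leaky integrate and fire (IF) model, the potential of the neuron $i$ satisfies
\begin{equation}\label{IF}
\dot V_i=-\gamma_i(V_i-\beta_i)+\sum_j H_{ji}\sum_{t_j}\delta(t-t_j),
\end{equation}
where $t_j$ runs over the instants at which the neuron $j$ reaches its threshold and is reset. Since the work of Mirollo and Strogatz \cite{MS} on synchronization, a basic problem has been to describe the long term behavior of (\ref{IF}) for typical parameters.

For inhibitory networks there is an accepted answer. Inhibition averages the perturbations of the spike times, so the return map is piecewise contractive. Orbits should therefore end on limit cycles, unless the parameters are exceptional. Results of this kind were obtained in \cite{J,CRB}, and in \cite{Ce} for a discrete time model. Jahnke, Memmesheimer and Timme \cite{JMT} argued for the same conclusion in delayed networks of arbitrary connectivity. Randomly diluted networks do fire irregularly while having a negative Lyapunov exponent, but this \emph{stable chaos} is understood as a long transient \cite{Z,PT}. The abstract theory points the same way: piecewise contractions are typically asymptotically periodic in dimension one \cite{NPR} and, in several settings, in higher dimension \cite{JL,GP}. The known examples with positive entropy \cite{KR,CGMU} are finely tuned.

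Catsigeras and Guiraud \cite{CG} studied (\ref{IF}) with a lower bound on the potentials. For sufficiently strong interactions they proved that the stable states are attracted by countably many limit cycles, a number which they expected to be finite for most parameters. They left open the dynamics of the remaining \emph{sensitive} states. For a related model, Catsigeras \cite{Ca} had asked whether such states can have positive measure. It is also asked in \cite{CG} whether excitation can sustain a chaotic attractor.

We address these questions in the model of \cite{CG}, for networks with a prescribed wiring diagram. The following theorem summarizes the answers.

\begin{Theorem}\label{main}
1) There are a strongly connected inhibitory wiring diagram and a nonempty open set of parameters for which a return map contracts an invariant open set of states, and yet, from almost every state of this set, the spike counts of one neuron form a normal binary sequence. The firing pattern of such a state never becomes periodic.

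\noindent 2) With probability tending to one, a large random inhibitory network of identical neurons has a nonempty open set of initial states, almost all of which produce such spike counts.

\noindent 3) Each of the following occurs for a nonempty open set of parameters of a diagram with one excitatory neuron: a physical measure of positive entropy; infinitely many limit cycles; an open set of states without time averages.
\end{Theorem}

Part 1) is Corollary \ref{chaos}, part 2) follows from Theorem \ref{random}, and part 3) is Corollary \ref{wild}. They all come from a universality statement (Theorems \ref{inhib} and \ref{excit}): a network can iterate any bounded continuous piecewise affine map with rational coefficients, \emph{exactly and for an open set of parameters}. The map need not be structurally stable. In particular, the finiteness of attractors conjectured by Palis \cite{Pa} for typical smooth systems fails on open sets of IF networks.

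The proof stores numbers in spike times. Every stored number is sent through the same neurons the same number of times, although in different orders. All the unknown delays and gains then combine into a common factor, which cancels in ratios. In an inhibitory network the stored numbers tend to zero, so the orbit approaches a tie between two spikes. This tie survives every small change of the parameters, and the side from which it is approached follows the prescribed map.

Several ingredients have antecedents. Chaos in the direction of approach to a discontinuity is the mechanism of Kruglikov and Rypdal \cite{KR}. Computation with spike times goes back to Maass \cite{Ma}. An exponential change of time is used in \cite{Mo} to make spike times piecewise linear, and ReLU networks are emulated exactly in \cite{St}. The exact emulations in \cite{Ma,St} require exact weights. What is new here is exactness on an open set of parameters, in a recurrent and purely inhibitory network, and its occurrence in random networks.

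Throughout, open sets of parameters refer to a fixed wiring diagram: absent synapses remain absent. The lower bound on the potentials is used in an essential way.

\section{Integrate and fire networks}

\subsection{Definition of the model}

A \emph{wiring diagram} is a finite directed graph with no edge from a vertex to itself. Its vertices are the neurons, each declared inhibitory or excitatory, and its edges are the synapses. A \emph{parameter} $p$ consists of numbers $\gamma_i>0$ and $\alpha_i<0<\theta_i<\beta_i$ for each neuron, and of a weight $H_{ji}$ for each synapse $j\to i$. The weight is negative if $j$ is inhibitory and positive if $j$ is excitatory. We put $H_{ji}=0$ when there is no synapse. The state is $\V\in\prod_i[\alpha_i,\theta_i]$, and $\|\cdot\|$ is the supremum norm.

\medskip\noindent{\bf Sub-threshold regime:} While $V_i<\theta_i$ for all $i$, we have $\dot V_i=-\gamma_i(V_i-\beta_i)$.

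\medskip\noindent{\bf Firing regime:} When the neurons of a set $J$ reach their thresholds, they fire and
\begin{equation}\label{fire}
V_i\mapsto0\quad(i\in J),\qquad V_i\mapsto\max\Big\{\alpha_i,\ V_i+\sum_{j\in J}H_{ji}\Big\}\quad(i\notin J).
\end{equation}
For identical neurons this is the model of \cite{CG}. There, an excitatory pulse can also push a neuron over its threshold and add it to $J$. This never happens along the orbits considered below. The \emph{firing pattern} of an orbit is its sequence of sets $J$.

Without input, a neuron reaches its threshold from $0$ and from $\alpha_i$ in the respective times
\[
T_i=\frac1{\gamma_i}\log\frac{\beta_i}{\beta_i-\theta_i}\quad<\quad D_i=\frac1{\gamma_i}\log\frac{\beta_i-\alpha_i}{\beta_i-\theta_i}.
\]
A synapse $j\to i$, and each pulse that it carries, is \emph{strong} if $H_{ji}<\alpha_i-\theta_i$. A strong pulse puts a neuron that is not firing at $\alpha_i$, whatever its past. If nothing else reaches the neuron, it fires after a time $D_i$, and then periodically with period $T_i$.

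We fix once and for all a \emph{type} of neuron $(\gamma,\beta,\theta,\alpha)$ for which $T/D$ is irrational. Given $\gamma,\beta,\theta$, this excludes only countably many $\alpha$. A network is \emph{homogeneous} if all its neurons have this type.

\subsection{Realization of a map by a network}

A map $g:\R^d\to\R^d$ is \emph{rational piecewise affine} if it is continuous, and affine with rational coefficients on each of finitely many convex polyhedra covering $\R^d$. A \emph{target} is a pair $(g,B)$, where $g$ is such a map and $B$ is a bounded open box with $g(\overline B)\subset B$. Every bounded $g$ is part of a target.

\begin{Definition}\label{realize}
A network \emph{realizes} the target $(g,B)$ if the following objects exist.
\begin{itemize}
\item A nonempty open subset $U$ of a hyperplane $\{V_X=\text{const}\}$, and a Lipschitz return map $F:U\to U$. The piece of orbit from $\V$ to $F(\V)$ is called a \emph{cycle}. Its duration is bounded away from $0$ and $\infty$.
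\item A smooth submersion $\pi:U\to B$, with a continuous right inverse, such that
\[
\pi\circ F=g\circ\pi .
\]
\item A neuron $W$ which, in the cycle starting at $\V$, fires twice if $\pi_1(\V)\ge0$ and once otherwise. Every other neuron fires a constant number of times per cycle.
\end{itemize}
\end{Definition}

The states near $U$ whose orbits cross $U$ form an open subset of the phase space. Thus statements about open or positive measure subsets of $U$ carry over to the continuous time system.

\section{Programs and return maps}

We first define simple programs and show that they can iterate any target without knowing their own coefficients. We then build a network that runs a given program.

\subsection{Programs}

Consider $m\ge2$ \emph{registers}, containing positive numbers $y_0,\dots,y_{m-1}$, and two coefficients $\omega_-\in(0,1)$ and $\omega_+<0$. A \emph{stage} consists of a sign and of nonempty sets $P_j,Q_j\subset\{0,\dots,m-1\}$, for $0\le j<m$. It acts simultaneously on all the registers by
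\begin{equation}\label{stage}
y_j'=(1-\omega_\pm)\max_{i\in P_j}y_i+\omega_\pm\max_{i\in Q_j}y_i .
\end{equation}
The stage is called inhibitory or excitatory according as its sign is $-$ or $+$. A \emph{program} is a finite sequence of stages.

Only the ratios of the registers will matter, so we put $x_j=y_j/y_0-1$. Then $x_0=0$, and a program induces a Lipschitz map $\Pi$ near the origin of $\R^{m-1}$, with $\Pi(0)=0$. A stage is \emph{plain} if $P_0=Q_0=\{0\}$. A plain stage acts on the $x_j$ by the same formula (\ref{stage}). We write $\omega=\omega_-$ and $\eta=-\omega_+$. The \emph{damping} stage is the inhibitory stage with $P_j=\{j\}$ and $Q_j=\{0\}$. It multiplies $x$ by $1-\omega$.

To encode a point of $\R^d$ we name $2d+1$ of the coordinates $\sigma$ and $x_i^+,x_i^-$ $(1\le i\le d)$, and call the other coordinates auxiliary. When $\sigma>0$ we put
\[
\xi_i=\frac{x_i^+-x_i^-}{\sigma},\qquad \mu_i=\frac{x_i^-}{\sigma}.
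\]

\begin{Lemma}\label{software}
Let $g$ be rational piecewise affine. For some $m$ there is a program $\Pi_0$ of plain inhibitory stages which, for every $\omega$, sets the auxiliary coordinates to $0$ and acts on $\{\sigma>0\}$ by
\[
\sigma'=N_0\big(\omega(1-\omega)\big)^e\sigma,\qquad \xi'=g(\xi),\qquad \mu'=\mathcal L\mu+\varphi(\xi).
\]
The positive integers $N_0,e$, the linear map $\mathcal L$ and the Lipschitz map $\varphi$ do not depend on $\omega$.
\end{Lemma}

\begin{proof}
A continuous piecewise affine function on $\R^d$ is a maximum of minima of its affine pieces \cite{O}. The differences of two maxima of rational affine functions form a class closed under negation and under maxima, because
\[
\max\{u-v,\,u'-v'\}=\max\{u+v',\,u'+v\}-(v+v').
\]
Hence $g_i=(u_i-v_i)/N_0$, where $u_i$ and $v_i$ are maxima of affine functions with integer coefficients. Put $E=N_1\big(\sigma+\sum_l(x_l^++x_l^-)\big)$. If the integer $N_1$ is large, each of the functions
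\begin{equation}\label{forms}
N_0\sigma,\qquad \sigma u_i(\xi)+E,\qquad \sigma v_i(\xi)+E
\end{equation}
is a maximum of linear forms in $(\sigma,x^+,x^-)$ with nonnegative integer coefficients.

Let $f(a,b)=(1-\omega)a+\omega b$. The identity
\[
f\big(f(0,a),f(b,0)\big)=\omega(1-\omega)(a+b)
\]
shows that, given enough registers, two stages perform any number of simultaneous additions, all with the same factor $\omega(1-\omega)$. Choose $e\ge1$ so that each of our linear forms is a sum of exactly $2^e$ terms taken from $x_0=0$, $\sigma$ and the $x_l^\pm$. Then $2e$ stages compute all the forms, multiplied by $(\omega(1-\omega))^e$.

A last stage, with $P_j=Q_j$, takes the maxima (\ref{forms}) and stores them in $\sigma$, $x_i^+$ and $x_i^-$ respectively. It copies $x_0$ into the auxiliary coordinates. This gives the formulas for $\sigma'$ and $\xi'$, and
\[
N_0\,\mu_i'=v_i(\xi)+N_1\Big(1+\sum_l(\xi_l+2\mu_l)\Big).\qedhere
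\]
\end{proof}

\subsection{The network of a program}

Let $v=\beta-(\beta-\alpha)e^{-\gamma T}\in(\alpha,\theta)$ be the potential reached at time $T$ after a strong pulse. Write $\mathbb B_\varepsilon=\{x\in\R^{m-1}:\|x\|<\varepsilon\}$.

\begin{Proposition}\label{hardware}
Fix a program, two distinct registers $i_-,i_+$, and weights $h_-\in(\alpha-v,0)$ and $h_+\in(0,\theta-v)$. There are a strongly connected wiring diagram, a homogeneous parameter $p^*$, a neighborhood $\mathcal O_0$ of $p^*$ and $\varepsilon>0$ such that the following holds for every $p\in\mathcal O_0$.

\noindent i) There are an open subset $\Sigma$ of a hyperplane $\{V_X=\mathrm{const}\}$, a smooth Lipschitz submersion $x:\Sigma\to\R^{m-1}$ with a continuous right inverse on $\mathbb B_\varepsilon$, and a Lipschitz map $\Psi:\mathbb B_\varepsilon\to\Sigma$. The orbit of each $\V\in x^{-1}(\mathbb B_\varepsilon)$ returns to $\Sigma$, after a time close to a positive constant, at the point
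\[
F(\V)=\Psi(x(\V)),\qquad\text{and}\qquad x\circ\Psi=\Pi .
\]
\noindent ii) Here $\Pi$ is the map of the program, with coefficients $\omega_\pm(p)$ that are continuous in $p$ and satisfy $\omega_\pm(p^*)=-h_\pm/(\beta-v-h_\pm)$.

\noindent iii) During this cycle a neuron $W$ fires twice if $x_{i_-}(\V)\le x_{i_+}(\V)$, and once otherwise. The other neurons fire a constant number of times.

\noindent iv) If all the stages are inhibitory, so are all the neurons. Otherwise there is exactly one excitatory neuron, with one outgoing synapse. Increasing its weight strictly decreases $\omega_+$ and leaves $\omega_-$ unchanged.
\end{Proposition}

The rest of this section proves the proposition. By adding identity stages we may assume that the number of stages is even and positive.

\subsection{Construction of the network}

We describe the homogeneous network $p^*$ together with a periodic \emph{schedule} of spikes, whose times are called \emph{nominal}.

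The schedule assigns to each neuron some time intervals, its \emph{windows}. At the beginning of a window the neuron is \emph{loaded} by one or several strong pulses. It fires only in its windows. Each neuron has a \emph{burst number} $b$, equal to $0$ unless stated otherwise. Except for one neuron $Z$, it fires at the times $D,D+T,\dots,D+bT$ after the load, and its last spike ends the window. A \emph{line} is a chain of neurons joined by strong synapses. A \emph{token} travels along a line when the last spike in a window of each neuron loads the next neuron.

Let $\delta=T/4$. As $T/D$ is irrational, there is $b_0\ge1$ such that $\{bT:0\le b\le b_0\}$ meets every interval of length $\delta$ modulo $D$. Choose an integer $M$, and define $R$, $\Lambda$ and $M'$, so that
\[
R=3D+b_0T,\qquad \Lambda=MD>2R+D,\qquad M'=2^{2m+6}M .
\]

\noindent{\bf Components:} The network contains:
\begin{itemize}
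\item A neuron $O$, the \emph{hub}.
\item For $0\le k\le 2m+2$, the \emph{loop} $k$, a line of $2^kM-1$ neurons from $O$ back to $O$. A token that leaves $O$ along this loop makes $O$ fire again after a time $2^k\Lambda$.
\item A neuron $Z$, a \emph{load line} of $M+2$ neurons from $O$ to $Z$, and an \emph{exit line} of $M'-1$ neurons from $Z$ to $O$.
\item For each sign used by the program, a \emph{kick line} $O\to Y_\pm\to K_\pm$, where $Y_\pm$ has burst number $1$, and a synapse $K_\pm\to Z$ of weight $h_\pm$.
\item A synapse $W'\to W$, where $W$ and $W'$ are the last neurons of the loops $2m+1$ and $2m+2$.
\end{itemize}
A clock is added below. Every synapse other than $K_\pm\to Z$ has the strong weight $2(\alpha-\theta)$. Every neuron other than $K_+$ is inhibitory.

\medskip\noindent{\bf Schedule of a stage:} In odd stages put $a(i)=1+i$ and $a'(i)=1+m+i$, for $0\le i<m$. In even stages exchange $a$ and $a'$. Let $A=\{a(i):0\le i<m\}$. The stage has an origin $t$, and each set $S\subset\{0,\dots,2m+2\}$ is given the nominal time
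\[
t(S)=t+\Lambda\sum_{k\in S}2^k .
\]
The register $i$ enters the stage as a spike of $O$ at $t(\{a(i)\})$. A token sent from $t(S)$ around a loop $k\notin S$ produces a spike of $O$ at $t(S\cup\{k\})$. We call this step \emph{adding} $k$. For each $j$ we schedule the following paths, a step common to several paths being made only once.
\begin{itemize}
\item For $i\in P_j$: start from $\{a(i)\}$, add $a'(j)$, and then add the missing elements of $A$ in increasing order. The path ends at $S_j=A\cup\{a'(j)\}$.
\item For $i\in Q_j$: start from $\{a(i)\}$, add $a'(j)$, add $0$, and then add the missing elements of $A$ in increasing order. The path ends at $S_j\cup\{0\}$.
\end{itemize}
From $t(S_j)$ a token enters the load line. From $t(S_j\cup\{0\})=t(S_j)+\Lambda$ a token enters the kick line of the sign of the stage. So $Z$ is loaded at $t(S_j)+\Lambda+2D$, and it receives the \emph{kick} $h_\pm$ exactly $T$ later. The kick moves its potential from $v$ to $v+h_\pm\in(\alpha,\theta)$. Then $Z$ fires once, less than $T+D$ after the load. This spike ends its window and sends a token along the exit line.

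The token makes $O$ fire at $t'+2^{a'(j)}\Lambda$, where $t'$ does not depend on $j$. We take $t'$ as the origin of the next stage, in which this spike is the entrance of the register $j$. After the last stage the program starts again. This defines a periodic schedule. Its period $\tau$ is at least $2M'D$.

\medskip\noindent{\bf Comparison:} In the first stage we schedule two more paths. One starts from $\{a(i_-)\}$ and adds $2m+2$, the missing elements of $A$, and finally $2m+1$. The other starts from $\{a(i_+)\}$ and adds $2m+1$, the missing elements of $A$, and finally $2m+2$. They end at the same set, and go no further. In their last steps $W$ and $W'$ have the same nominal spike time. We call this event \emph{the race}. The neuron $W$ has exactly one other window per period.

\medskip\noindent{\bf Clock:} For all integers $n\ge3$ and $0\le b\le b_0$ with $nD+bT\le R+\tau$, add a line of $n$ neurons starting from $O$, whose second neuron has burst number $b$. A token enters each of these lines once per period, when the register $0$ enters the first stage. The last neurons of these lines are the \emph{clock neurons}. The delays $nD+bT$ meet every subinterval of length $\delta$ of $[R,R+\tau]$. Hence consecutive nominal clock spikes are at most $2\delta$ apart.

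Finally, add a strong synapse from a clock neuron $C$ to a neuron $X$ if and only if the nominal spikes of $C$ are at distance greater than $\delta$ from all the windows of $X$. Each clock neuron inhibits some neuron of the exit line, since this line is far longer than the number of tokens that it carries. So the diagram is strongly connected.

\begin{Lemma}\label{schedule}
The schedule has the following properties.

\noindent a) Windows have length at most $R$, and the windows of a neuron begin at least $\Lambda$ apart.

\noindent b) Apart from the loads, the kicks, and the pulse from $W'$ to $W$ in the race, every pulse arrives at distance greater than $\delta$ from the windows of the neuron that receives it.

\noindent c) Outside its windows, a neuron never spends more than $3\delta$ without a strong pulse.
\end{Lemma}

\begin{proof}
Within a stage the spikes of $O$ are at least $\Lambda$ apart, and they lie in $(t,t+2^{2m+3}\Lambda)$. Those of the next stage come after $t+M'D$. Each window of a given neuron begins at a fixed delay from a spike of $O$. For $Z$ and the exit line this delay is fixed within each stage. This proves a).

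The pulses to be considered in b) are of four kinds. Clock pulses satisfy b) by definition. A spike of $O$ also reaches the first neurons of the lines that it does not use, but it is at least $\Lambda$ away from their loads. The early spikes of a burst reach the next neuron between $T$ and $b_0T$ before its load, and $\Lambda-R-b_0T>\delta$. The spike of $W'$ outside the race is at least $\Lambda$ away from the spikes of $W$.

For c), every clock spike at distance greater than $\delta$ from the windows of a neuron reaches this neuron, and the clock spikes are at most $2\delta$ apart.
\end{proof}

\subsection{Proof of Proposition \ref{hardware}}

\noindent{\bf Step 1: the orbits follow the schedule.} In the homogeneous network, give a neuron the pulses prescribed by the schedule. By b) it emits the prescribed spikes in its windows. By c), and because $3\delta<T<D$, it is silent elsewhere. In the race $W$ and $W'$ fire together, in accordance with (\ref{fire}). So the schedule is a periodic orbit.

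If $t$ is the origin of the last stage, all its tokens have left $Z$ by the time $t+2^{2m+4}\Lambda$. None reaches the end of the exit line before $t+(M'-1)D$. Choose $t_0$ between these two instants, different from every nominal spike time. At $t_0$ the $m$ registers are carried by distinct neurons $X_0,\dots,X_{m-1}$ of the exit line, and all the other tokens are in clock lines. The state $\V^*$ at time $t_0$ lies in the interior of the phase space. Let $\Sigma$ be a small box around $\V^*$ in the hyperplane $\{V_{X_0}=V^*_{X_0}\}$.

Take $p$ near $p^*$, and start from $\V\in\Sigma$ at time $t_0$. We assign a candidate time to each scheduled spike of the next period, in the order of the schedule. A neuron whose window contains $t_0$ evolves freely from its initial potential until the end of that window. In any later window a neuron starts from its lower bound at the time of its last load, and it evolves freely, except that $Z$ receives its kick. There is one exception: in the race, the spike of $W$ is deleted if that of $W'$ is strictly earlier. In that case $O$ is still loaded by $W'$, and the resulting spike of $O$ starts no token.

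The candidate times are continuous in $(p,\V)$, and they are nominal at $(p^*,\V^*)$. Shrink $\Sigma$ and the neighborhood of $p^*$ so that the following conditions hold:
\begin{itemize}
\item each candidate time is within $\delta/4$ of its nominal value, and none crosses $t_0$ or $t_0+\tau$;
\item $T_X>7\delta/2$ for every neuron $X$, and the strong synapses remain strong;
\item each kick finds $Z$ in its window and leaves its potential in $(\alpha_Z,\theta_Z)$;
\item each neuron that is outside its windows at $t_0$ receives a strong pulse before it can fire.
\end{itemize}
By Lemma \ref{schedule}, a neuron that receives the candidate pulses then emits exactly its candidate spikes. The candidate spikes are therefore the true ones. Indeed, before a first discrepancy every neuron would have received the candidate pulses, so it would have the candidate potential and would fire as predicted.

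\medskip\noindent{\bf Step 2: the action of a stage.} For the parameter $p$, let $\ell_k$ be the exact delay from a spike of $O$ to the spike of $O$ that it causes through the loop $k$. It is the sum of the numbers $D_X$ over the loop and the hub. Similarly, let $\ell_{\rm load}$ and $\ell^\pm_{\rm kick}$ be the exact delays from $O$ to the pulses on $Z$, and $\ell_{\rm exit}$ the exact delay from $Z$ to $O$. These numbers depend only on $p$.

Suppose that the register $i$ enters a stage at the exact time $s_i+\ell_{a(i)}$. Consider the paths defined by the sets $P_j$ and $Q_j$. When several tokens load $O$ in the same window, only the last one counts. Hence the spike of $O$ associated with a set $S$ occurs at $s(S)+\sum_{k\in S}\ell_k$, where $s(\{a(i)\})=s_i$ and $s(S)$ is the maximum of $s$ over the predecessors of $S$ on these paths.

Two paths that meet at a set containing only one element of $A$ have the same starting point. Two paths that meet at a set containing at least two elements of $A$ have the same end point, since this set determines $j$ and tells whether $0$ was added. Therefore
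\[
s(S_j)=\bar s_j:=\max_{i\in P_j}s_i,\qquad s(S_j\cup\{0\})=\hat s_j:=\max_{i\in Q_j}s_i .
\]
Put $c_j=\ell_{a'(j)}+\sum_{k\in A}\ell_k$. The neuron $Z$ is loaded at $t_L=\bar s_j+c_j+\ell_{\rm load}$ and kicked at $t_K=\hat s_j+c_j+\ell_0+\ell^\pm_{\rm kick}$. If $H_\pm$ is the weight of $K_\pm\to Z$, its firing time $t_Z$ satisfies
\[
(\beta_Z-\theta_Z)e^{\gamma_Zt_Z}=(\beta_Z-\alpha_Z)e^{\gamma_Zt_L}-H_\pm e^{\gamma_Zt_K}.
\]
The register $j$ enters the next stage at $t_Z+\ell_{\rm exit}=s_j'+\ell_{a'(j)}$. The term $\ell_{a'(j)}$ cancels. Hence the numbers $y_j=e^{\gamma_Zs_j}$ are transformed by (\ref{stage}), up to a positive factor independent of $j$, with
\begin{equation}\label{omega}
\omega_\pm(p)=\frac{-H_\pm e^{\gamma_Z\Delta_\pm}}{\beta_Z-\alpha_Z-H_\pm e^{\gamma_Z\Delta_\pm}},\qquad \Delta_\pm=\ell_0+\ell^\pm_{\rm kick}-\ell_{\rm load}.
\end{equation}
These coefficients are the same for all registers and for all stages of the same sign. At $p^*$ we have $\Delta_\pm=T$. This gives ii) and iv).

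\medskip\noindent{\bf Step 3: the return map.} For $\V\in\Sigma$, the value $s_j$ of the first stage depends only on $V_{X_j}$, smoothly and with nonzero derivative. Put $x_j(\V)=e^{\gamma_Z(s_j-s_0)}-1$. This defines a submersion $x$, which vanishes at $\V^*$ when $p=p^*$. Varying only $V_{X_1},\dots,V_{X_{m-1}}$ gives a right inverse on a ball that is independent of $p$ near $p^*$.

Let $F(\V)$ be the state at the instant near $t_0+\tau$ when $V_{X_0}=V^*_{X_0}$. By Step 2, $x(F(\V))=\Pi(x(\V))$.

We claim that $F(\V)$ depends only on $x(\V)$. Let $t_1<t_0+M'D$ be the nominal time at which the register $0$ enters the first stage. The clock tokens present at $t_0$ have expired by $t_1+R$. Every later spike descends from the $m$ tokens of the exit line. By Lemma \ref{schedule}, every neuron receives a strong pulse in each interval of length $R+D$, and this pulse erases its past. Since
\[
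t_0+\tau-(t_1+R)>M'D-R>R+D,
\]
the state $F(\V)$ is a function of the differences $s_j-s_0$. This proves the claim.

So $F=\Psi\circ x$. The map $\Psi$ is built from smooth functions and maxima; the race plays no part in it, having been erased long before. Thus $\Psi$ is Lipschitz in $x$ and continuous in $(p,x)$, and $\Psi(0)=\V^*$ at $p^*$. For small $\varepsilon$ and $\mathcal O_0$ we obtain $\Psi(\mathbb B_\varepsilon)\subset\Sigma$. This proves i).

\medskip\noindent{\bf Step 4: the race.} The two comparison paths meet the others only at their starting points, and they use the same loops. In the race, the candidate times of $W$ and $W'$ are therefore $s_{i_-}+c$ and $s_{i_+}+c$, with the same constant
\[
c=\sum_{k\in A}\ell_k+\ell_{2m+1}+\ell_{2m+2}-D_O .
\]
So $W$ fires in the race if and only if $s_{i_-}\le s_{i_+}$. This proves iii). \qed

\section{Asymptotic dynamics of inhibitory networks}

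\begin{Theorem}\label{inhib}
For every target $(g,B)$ there are a strongly connected inhibitory wiring diagram and an open set $\mathcal O$ of parameters, containing homogeneous networks, such that every network of $\mathcal O$ realizes $(g,B)$. Moreover, for each of these networks there are $C>0$ and $\lambda<1$ such that
\[
\|F^n(\V)-F^n(\V')\|\le C\lambda^n\|\V-\V'\|\qquad\text{for all }\V,\V'\in U\text{ and }n\ge0 .
\]
\end{Theorem}

\begin{proof}
Apply Proposition \ref{hardware} to the program $\Pi_0$ of Lemma \ref{software} followed by one damping stage. Take for $i_\pm$ the registers of $x_1^\pm$, and take $\mathcal O=\mathcal O_0$. A plain inhibitory stage is $1$-Lipschitz, so $\Pi$ is $(1-\omega)$-Lipschitz. It fixes $0$, preserves $\{\sigma>0\}$, and acts on $\xi$ by $g$. Hence it maps the open set
\[
\Omega=\{x\in\mathbb B_\varepsilon:\ \sigma>0,\ \xi\in B\}
\]
into itself. Put $U=x^{-1}(\Omega)$ and $\pi=\xi\circ x$. The map $\xi:\Omega\to B$ is a submersion. A right inverse is obtained by taking $\sigma$ small and constant, and $\mu$ and the auxiliary coordinates zero. The condition $x_1^-\le x_1^+$ is equivalent to $\xi_1\ge0$. So the network realizes $(g,B)$. The estimate follows from $F^n=\Psi\circ\Pi^{n-1}\circ x$ for $n\ge1$.
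\end{proof}

Let $w_n(\V)\in\{0,1\}$ be the number of spikes of $W$ in the cycle starting at $F^n(\V)$, minus one. Recall that a binary sequence is \emph{normal} if every word of length $k$ occurs in it with frequency $2^{-k}$.

\begin{Corollary}\label{chaos}
There is an open set of inhibitory networks, satisfying the estimate of Theorem \ref{inhib}, in which $(w_n(\V))_{n\ge0}$ is normal for Lebesgue almost every $\V\in U$. The firing pattern of such a state is not eventually periodic.
\end{Corollary}

\begin{proof}
Take the target
\begin{equation}\label{tent}
g(\xi)=\min\big\{1,\ 2\big||\xi|-1\big|-1\big\},\qquad B=(-2,2).
\end{equation}
The map $g$ sends $B$ onto $[-1,1]$ with slopes $\pm2$. On $[-1,1]$ it is the tent map $1-2|\xi|$. Under normalized Lebesgue measure on this interval, the signs of the iterates are independent and uniform. They therefore form a normal sequence for almost every $\xi\in B$. Preimages of null sets under the submersion $\pi$ are null, which gives the first assertion.

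The cycles can be read off from the spikes of $X_0$. So an eventually periodic firing pattern would make $(w_n)$ eventually periodic.
\end{proof}

Along every orbit of $U$ we have $x(F^n(\V))\to0$, so the two spikes of the race come arbitrarily close. An arbitrarily small perturbation of a late state then adds or removes a spike. In the terminology of \cite{CG}, all these states are sensitive. The tie $x=0$ persists for every $p\in\mathcal O$. This is what defeats the usual genericity arguments, which need the parameters to move the attractor across the discontinuities.

\begin{Remark}
The chaos can be made visible in the limit set. Add a neuron without outputs, and let it receive one clock pulse at each nominal clock time. Choose the weights so that nominally each pulse brings its potential back to $0$. Give it also a small synapse from $W$. For nearby parameters this neuron never fires and never reaches its lower bound. Its potential on the section satisfies
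\[
z_{n+1}=qz_n+c+c'w_n+o(1),
\]
with $c'\ne0$ and $q$ close to $e^{-\gamma\tau}$. Taking $M$ large makes $q<1/2$. The $\omega$-limit set of almost every orbit is then a Cantor set, coded by the full shift on two symbols.
\end{Remark}

\begin{Corollary}
For every Turing machine there is an open set of inhibitory networks, each with a nonempty open set of states, such that from these states $w_n=1$ for some $n$ if and only if the machine halts on the empty input.
\end{Corollary}

\begin{proof}
By \cite{SS} there are a rational piecewise affine map $G:\R^k\to[0,1]^k$ and a rational point $\zeta^0\in[0,1]^k$ with the following property. The first coordinate of $G^n(\zeta^0)$ is always $0$ if the machine runs forever, and equals $1$ for some $n$ if it halts. For $f\in\R$ put $f^+=\max\{f,0\}$. Let $g(\zeta,f)=(\zeta',1)$, where $\zeta'_i$ is the median of $\zeta^0_i-f^+$, $G_i(\zeta)$ and $\zeta_i^0+f^+$. This bounded map sends $\{f<0\}$ to $(\zeta^0,1)$, and acts as $G$ on $\{f=1\}$. Apply Theorem \ref{inhib} in the coordinates $\xi=(\zeta_1-\frac12,\zeta_2,\dots,\zeta_k,f)$, with a large box, and start from $f<0$ and $\xi_1<0$.
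\end{proof}

\section{Large random inhibitory networks}

The diagrams above are special, but a large random network contains them and can isolate them by its own dynamics. Consider $N$ neurons of our fixed type. Each ordered pair carries a synapse with probability $c\in(0,1)$, independently. The weights are independent, with a common law on $(-\infty,0)$ that gives positive mass to every open subinterval. Exponential and log-normal laws for $|H_{ji}|$ are examples.

\begin{Theorem}\label{random}
Fix a target $(g,B)$. With probability tending to $1$ as $N\to\infty$, the following holds. There is a set $\mathcal K$ of neurons whose mutual synapses form one of the networks of Theorem \ref{inhib}. There are also an open flow box $\mathcal U$ over its section $U$, and a nonempty open set $\mathcal U'$ of states of the other neurons. From any initial state in $\mathcal U\times\mathcal U'$, no neuron of $\mathcal K$ ever receives a pulse from outside $\mathcal K$.
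\end{Theorem}

With the target (\ref{tent}), this and Corollary \ref{chaos} give part 2) of Theorem \ref{main}. The idea of the proof is to synchronize exactly a group $\mathcal I$ of neurons, which then silences every neuron that could disturb $\mathcal K$.

\begin{proof}
We reveal the network in several steps. Each assertion of Steps 1 and 2 holds with probability tending to $1$.

\medskip\noindent{\bf Step 1: the set $\mathcal K$.} Let $n_0$ be the number of neurons in Theorem \ref{inhib}. Divide the first half of the neurons into blocks of size $n_0+1$. Independently, and with a fixed positive probability, a block consists of a copy $\mathcal K$ of a network of $\mathcal O$ and of a neuron $X$ with no synapse onto $\mathcal K$. Choose the first such block.

Next reveal the synapses between $\mathcal K\cup\{X\}$ and the second half. Define two disjoint subsets of the second half.
\begin{itemize}
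\item $\mathcal G$: the neurons with no synapse to or from $\mathcal K$, and with strong synapses to and from $X$.
\item $\mathcal A$: the neurons with no synapse onto $\mathcal K$, none from $X$, and a strong synapse onto $X$.
\end{itemize}
Both have at least $\rho N$ elements, for a constant $\rho>0$. Let $\mathcal B\supset\mathcal A$ be the complement of $\mathcal K\cup\{X\}\cup\mathcal G$.

\medskip\noindent{\bf Step 2: the set $\mathcal I$.} Reveal the remaining synapses that leave $\mathcal A$. Fix a large constant $C$. By Lemma \ref{helpers} in the appendix, there are distinct \emph{helpers} $k_1,\dots,k_r\in\mathcal A$ such that:
\begin{itemize}
\item[(A1)] there is no synapse $k_i\to k_j$ with $i<j$;
\item[(A2)] every other neuron of $\mathcal B$ receives a synapse from a helper;
\item[(A3)] the set $\mathcal I$ of the neurons of $\mathcal G$ that receive no synapse from a helper has at least $\frac12\rho C\log N$ elements.
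\end{itemize}
The synapses from $\mathcal I$ to $\mathcal G\cup\mathcal B$ have not been revealed yet. For large $C$, a given neuron of $(\mathcal G\cup\mathcal B)\setminus\mathcal I$ receives no strong synapse from $\mathcal I$ with probability at most $N^{-2}$. So all these neurons receive one, and so does $X$.

\medskip\noindent{\bf Step 3: the dynamics.} Fix such a network. Let $\mathcal R$ consist of all the neurons that are neither helpers nor in $\mathcal K\cup\mathcal I$. In particular $X\in\mathcal R$. Let $\mathcal U$ be the set of states of $\mathcal K$ reached from $U$ after a time in $(0,\epsilon)$. For small $\epsilon$ this set is open, and from it $\mathcal K$ emits no spike during $[0,\epsilon]$.

Let $\mathcal U'$ be the open set defined by two conditions. First, the free firing times of $X,k_1,\dots,k_r$ satisfy $0<t_X<t_1<\dots<t_r<\epsilon$. Second, all the other potentials outside $\mathcal K$ lie in $(\alpha,\alpha+\epsilon)$.

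The neuron $X$ fires at $t_X$ and puts all of $\mathcal I$ at $\alpha$. By (A1), and since $X$ has no synapse onto $\mathcal A$, each helper $k_i$ then fires at $t_i$. By (A2) and the definition of $\mathcal I$, each neuron of $\mathcal R$ receives one of these pulses, and it is put at $\alpha$. For $X$ this is because the pulse is strong. For the others it is because their potentials are within $O(\epsilon)$ of $\alpha$, which for small $\epsilon$ is less than the modulus of every weight. Hence no neuron of $\mathcal R$ fires during $(t_X,t_X+D]$.

The set $\mathcal I$ receives no synapse from $\mathcal K$ or from the helpers. Its neurons therefore fire together at $t_X+D$. By (\ref{fire}) they are all reset to $0$, whatever their mutual synapses, and they put all of $\mathcal R$ at $\alpha$. Since $T<D$, induction shows that $\mathcal I$ fires together with period $T$, and that $\mathcal R$ never fires again. Thus the only neurons outside $\mathcal K$ that ever fire are $X$, the helpers and those of $\mathcal I$. None of them has a synapse onto $\mathcal K$.
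\end{proof}

\section{Networks with one excitatory neuron}

In an inhibitory network the encoded point shrinks to a tie. One excitatory synapse is enough to keep it at a fixed scale. The map $g$ then describes the potentials themselves.

\begin{Theorem}\label{excit}
For every target $(g,B)$ there are a strongly connected wiring diagram with exactly one excitatory neuron, and an open set of parameters containing homogeneous networks, such that every network of this set realizes $(g,B)$. Moreover, $F^2(U)$ is contained in a compact subset of $U$, and there are $C>0$ and $\lambda<1$ such that, for all $\V,\V'\in U$ and $n\ge0$,
\begin{equation}\label{fibre}
\|F^n(\V)-F^n(\V')\|\le C\lambda^n+C\sum_{j<n}\lambda^{n-j}\,\|g^j(\pi\V)-g^j(\pi\V')\| .
\end{equation}
\end{Theorem}

\begin{proof}
We use two more stages. The \emph{amplifying} stage is the plain excitatory stage
\[
\sigma'=(1+\eta)\sigma-\eta x_0,\qquad (x_i^+)'=(1+\eta)x_i^+-\eta x_i^-,
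\]
with $P_j=Q_j=\{j\}$ for the other registers. It multiplies $\sigma$ by $1+\eta$, preserves $\xi$, and divides $\mu$ by $1+\eta$. The \emph{normalizing} stage is the inhibitory stage in which, for every $j$ including $0$, we have $P_j=\{j\}$ and $Q_j$ consists of the register of $\sigma$. It multiplies $x$ by $(1-\omega)/(1+\omega\sigma)$, so it preserves $\xi$ and $\mu$.

Let the program consist of $\Pi_0$, then $k_1$ damping stages, $k_2$ amplifying stages, and one normalizing stage. Put
\[
\kappa=N_0\big(\omega(1-\omega)\big)^e(1-\omega)^{k_1+1},\qquad \Gamma=\kappa(1+\eta)^{k_2}.
\]
The program sets the auxiliary coordinates to $0$ and acts by
\begin{equation}\label{skew}
\frac1{\sigma'}=\frac1{\Gamma\sigma}+\frac{\omega}{1-\omega},\qquad \xi'=g(\xi),\qquad \mu'=\frac\kappa\Gamma\big(\mathcal L\mu+\varphi(\xi)\big).
\end{equation}

Fix $h_-$, and hence $\omega(p^*)$. Choose $k_1$ so that $\kappa<1$ and $\kappa\|\mathcal L\|<1/3$. The value of $\eta$ that gives $\Gamma=1$ tends to $0$ as $k_2\to\infty$. So for large $k_2$ it equals $-\omega_+(p^*)$ for some $h_+\in(0,\theta-v)$. Apply Proposition \ref{hardware} with these choices. Shrink $\mathcal O_0$ so that the linear part of $\mu'$ has norm at most $1/2$, and so that its other term is bounded on $\overline B$ by a constant $C_0>0$.

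Consider the open set $\{p\in\mathcal O_0:1<\Gamma(p)<1+\varepsilon'\}$. It contains homogeneous networks, obtained from $p^*$ by slightly increasing the excitatory weight. For $p$ in this set, the first equation of (\ref{skew}) is an affine contraction in $1/\sigma$, whose fixed point corresponds to
\[
\sigma_*=\frac{(1-\omega)(\Gamma-1)}{\omega\Gamma}.
\]
Let $\Omega$ be the open set where $\sigma_*/2<\sigma<2\sigma_*$, $\xi\in B$, $\|\mu\|<3C_0$, and the auxiliary coordinates have modulus less than $\sigma_*$. If $\varepsilon'$ is small then $\Omega\subset\mathbb B_\varepsilon$. By (\ref{skew}), $\Pi(\Omega)$ is contained in a compact subset of $\Omega$.

As in Theorem \ref{inhib}, $U=x^{-1}(\Omega)$ and $\pi=\xi\circ x$ give a realization. Since $F^n=\Psi\circ\Pi^{n-1}\circ x$, the set $F^2(U)$ lies in a compact subset of $U$. The estimate (\ref{fibre}) follows by iterating (\ref{skew}), which contracts $1/\sigma$ and $\mu$.
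\end{proof}

The maps used in parts b) and c) below are piecewise affine versions of the classical homoclinic and heteroclinic mechanisms of \cite{N} and \cite{T}. As maps they are very unstable. The networks that realize them form open sets.

\begin{Corollary}\label{wild}
Each of the following properties holds on a nonempty open set of parameters of some diagram with one excitatory neuron.

\noindent a) The empirical measures of Lebesgue almost every $\V\in U$ converge to the same $F$-invariant measure, whose entropy is at least $\log2$.

\noindent b) The map $F$ has infinitely many periodic orbits that each attract a neighborhood of themselves.

\noindent c) The empirical measures fail to converge for every $\V$ in a nonempty open subset of $U$.
\end{Corollary}

\begin{proof}
a) Take the target (\ref{tent}), and let $\iota$ be a continuous right inverse of $\pi$. By (\ref{fibre}),
\[
\|F^{n+k}(\V)-F^k(\iota(g^n(\pi\V)))\|\le C\lambda^k .
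\]
Let $\phi$ be continuous on $U$. As $F^2(U)$ is relatively compact, the time averages of $\phi$ along $\V$ are asymptotically within $o(1)$, as $k\to\infty$, of those of $\phi\circ F^k\circ\iota$ along $\pi\V$. For almost every $\V$ and every $k$, the latter converge to the Lebesgue mean of $\phi\circ F^k\circ\iota$ on $[-1,1]$. So the empirical measures converge to a measure independent of $\V$. It is invariant and projects onto normalized Lebesgue measure, whose entropy for the tent map is $\log2$.

b) Let $R_1=[-1,2]\times[-1,\frac34]$ and $R_2=[-1,2]\times[\frac78,2]$. Put
\[
g(a,b)=(a/2,\,2b)\ \text{ on }R_1,\qquad g(a,b)=(1,\,a)\ \text{ on }R_2 .
\]
Extend $g$ to a bounded rational piecewise affine map by means of a rational triangulation, and take $B$ large. For $n\ge1$ the point $(1,2^{-n})$ has period $n+1$. Near this point $g^{n+1}(a,b)=(1,2^{-n}a)$, so every nearby orbit lands on its orbit.

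Choose $\V$ with $\pi\V=(1,2^{-n})$. By (\ref{fibre}) applied to $\V$ and $F^{n+1}(\V)$, the sequence $F^{j(n+1)}(\V)$ is Cauchy. It converges to a periodic point of $U$. By (\ref{fibre}) again, the orbit of this point attracts the preimage under $\pi$ of a neighborhood of the periodic orbit of $g$. These orbits are distinct for distinct $n$.

c) In dimension three put
\[
g(a,b,z)=(a/4,\,2b,\,z)\ \text{ on }R_1\times[-2,2],\qquad g(a,b,z)=(1,\,a,\,-z)\ \text{ on }R_2\times[-2,2],
\]
and extend as before. Every point $(a,b,z)$ near $(1,\frac12,1)$ is sent to $(1,2^{-4},z)$ in five steps. The point $(1,2^{-n},z)$ is sent to $(1,2^{-2n},-z)$ in $n+1$ steps. So the third coordinate is alternately $z$ and $-z$, on blocks of lengths $2^k+1$. Its averages have upper limit $z/3$ and lower limit $-z/3$. Hence the averages of $\pi_3$ fail to converge on an open subset of $U$.
\end{proof}

\section{Conclusion}

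In the model of \cite{CG}, contraction does not force periodicity, even for typical parameters. Stable chaos can last forever on an open set of states and for an open set of parameters, and it does so in most large random inhibitory networks. With one excitatory neuron, discarding a null set of parameters does not rule out any of the behaviors of rational piecewise affine maps. A description of the typical dynamics of IF networks with arbitrary wiring must therefore include all these maps.

The results have definite limits. They use pulses that saturate the lower bound, so they say nothing about the model without this bound considered in \cite{JMT,Z}. Our diagrams are not complete graphs, so the hypothesis (H3) of \cite{CG} fails and there is no conflict with the theorems proved under it. We claim no persistence under noise or under the creation of new synapses. Theorem \ref{random} uses identical neurons. Finally, our networks are very large and our open sets of states are small. Whether a random network started from a \emph{random} state eventually becomes periodic remains open.

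\section{Appendix: Existence of the helpers}

We use the second moment method, in the spirit of the existence of kernels in random directed graphs \cite{FV}.

\begin{Lemma}\label{helpers}
Let $\mathcal G$ and $\mathcal B$ be disjoint sets of at most $N$ neurons, and let $\mathcal A\subset\mathcal B$, with $|\mathcal A|,|\mathcal G|\ge\rho N$. Suppose that the synapses from $\mathcal A$ to $\mathcal G\cup\mathcal B$ are present independently with probability $c\in(0,1)$. For every fixed $C>0$, with probability tending to $1$ there are helpers satisfying (A1), (A2) and (A3).
\end{Lemma}

\begin{proof}
Put $u=1-c$. Let $r$ be the largest integer such that $\nu:=Nu^r\ge C\log N$. Then $r$ and $\nu$ are both of order $\log N$. For an ordered $r$-tuple $k$ of distinct elements of $\mathcal A$, let $E_k$ be the event that it satisfies (A1), (A2) and (A3).

The three conditions involve disjoint sets of synapses. The size of $\mathcal I$ is binomial with mean at least $\rho\nu$, so (A3) has probability $1-o(1)$. Hence
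\[
\mathbb P(E_k)=(1-o(1))\,u^{r(r-1)/2}(1-u^r)^{|\mathcal B|-r}.
\]
Suppose that $k$ and $k'$ have $j$ elements in common. Keep (A1) for both tuples, and keep (A2) only for the neurons outside both. This gives
\[
\mathbb P(E_k\cap E_{k'})\le u^{r(r-1)-j(j-1)/2}\,(1-2u^r+u^{2r-j})^{|\mathcal B|-2r+j}.
\]
For large $N$ we have $1-2u^r+u^{2r-j}\le(1-u^r)^2(1+2u^{2r-j})$. Also $ru^r\to0$ and $u^{-j}\le N$. Therefore
\[
\frac{\mathbb P(E_k\cap E_{k'})}{\mathbb P(E_k)^2}\le(1+o(1))\,N^{j/2}\exp(2\nu u^{r-j}).
\]
The proportion of pairs $(k,k')$ with $j$ common elements is at most $(2r^2/(\rho N))^j$. So the number $Y$ of tuples for which $E_k$ holds satisfies
\[
\frac{\mathbb E\,Y^2}{(\mathbb E\,Y)^2}\le(1+o(1))\sum_{j=0}^r\Big(\frac{2r^2}{\rho\sqrt N}\Big)^j\exp(2\nu u^{r-j}).
\]
For $j\le r/2$ the exponential is $1+o(1)$, because $\nu u^{r/2}=\nu^{3/2}N^{-1/2}\to0$. These terms sum to $1+o(1)$. For $j>r/2$ the exponential is at most a fixed power of $N$, while the first factor is smaller than every fixed negative power of $N$. Thus $\mathbb E\,Y^2/(\mathbb E\,Y)^2\to1$, and Chebyshev's inequality gives $\mathbb P(Y=0)\to0$.
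\end{proof}

\end{document}
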